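\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\C}{\mathscr C}
\newcommand{\Q}{\mathscr Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\par\noindent\textsc{#1.}\ }

\begin{document}

\title[Failure of paving for the Haar system]{Operators with large diagonal and the failure of the Kadison--Singer theorem for the Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the theorem of Marcus, Spielman and Srivastava, every operator on Hilbert space with zero diagonal can be paved: the basis splits into finitely many parts on each of which the operator is small. We prove that the corresponding statement for the Haar system is false in $L^p$ for every $1<p<\infty$, $p\ne2$, and in dyadic $H^1$. For the bi-parameter Haar system in $H^p(H^q)$ it holds exactly when $p=q=2$. In general one cannot even select a single good part of prescribed positive Carleson density. It follows that the almost isometric factorizations of the identity through operators with large diagonal cannot be obtained by partitioning the Haar system, and that pure states on the Haar multipliers need not extend uniquely.
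\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Let $X$ be a real or complex Banach space with an unconditional basis $(b_n)$ and coordinate functionals $(b_n^*)$. For a set $\sigma$ of indices, $P_\sigma$ is the basis projection onto the closed span of $\{b_n:n\in\sigma\}$. All operators are bounded and linear. We use the following terms.
\begin{itemize}
\item An operator $T$ on $X$ has \emph{zero diagonal} if $\langle Tb_n,b_n^*\rangle=0$ for all $n$. It has \emph{unit diagonal} if these numbers all equal $1$, and \emph{large diagonal} if they are bounded away from $0$.
\item $T$ is \emph{pavable} if, for every $\varepsilon>0$, the index set has a finite partition such that $\|P_\sigma TP_\sigma\|\le\varepsilon$ for each part $\sigma$.
\item The basis has the \emph{paving property} if every operator with zero diagonal is pavable.
\end{itemize}

Andrew~\cite{andrew} proved that the identity on $L^p$, $1<p<\infty$, factors through every operator with large diagonal relative to the Haar system. Laustsen, Lechner and M\"uller~\cite{llm} proved this for the bi-parameter Haar system in the mixed-norm Hardy spaces $H^p(H^q)$, $1\le p,q<\infty$. For an operator $T$ with unit diagonal, their factorization has constant $1+\eta$, however large $\|T\|$ may be.

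The paving property would explain such theorems. If $T-I_X$ is pavable, then the basis splits into finitely many parts on each of which the compression of $T$ has an inverse of norm at most $1+\eta$. By the theorem of Gamlen and Gaudet~\cite{gg}, one part of any finite partition of the Haar system spans a copy of $L^p$. So Andrew's theorem would follow, with no block basis to construct and no coordinate discarded. This raises the following question.

\begin{que}\label{que}
Does the Haar system have the paving property in $L^p$, in $H^1$, or in $H^p(H^q)$?
\end{que}

In Hilbert space this is Anderson's form~\cite{anderson} of the Kadison--Singer problem~\cite{ks}, and Marcus, Spielman and Srivastava~\cite{mss} showed that the answer is yes. Several results for other norms point the same way. Bourgain and Tzafriri~\cite{bt} proved that an operator on $\ell^p_n$ with unit diagonal is well invertible on a coordinate subspace of proportional dimension. M\"uller~\cite{mueller-remarks} discusses the use of this theorem in factorization problems for the Haar system. Paving also holds for matrices with non-negative entries on $\ell^2$~\cite{bhkw}, and in the Schatten norms with exponent at least $2$~\cite{schechtman}. Meanwhile, the factorization theorem has been extended to many further Haar system spaces~\cite{lmms,ls,kms}. Those results do not produce partitions, and we know of no earlier answer to Question~\ref{que} outside Hilbert space.

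We answer the question completely, by proving the following.
\begin{itemize}
\item The Haar system has the paving property in $H^p$, $1\le p<\infty$, only for $p=2$. The bi-parameter Haar system has it in $H^p(H^q)$ only for $p=q=2$. The counterexamples have non-negative matrices.
\item Selection in the manner of Bourgain and Tzafriri fails as well. For every $\theta>0$ there is an operator with zero diagonal, acting on finitely many generations of the Haar system, which stays large on \emph{every} collection of Carleson density at least $\theta$.
\end{itemize}
Section~\ref{sec:results} contains the precise statements and their consequences. The operator is constructed in Section~\ref{sec:construction} and analysed in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{The answer to Question~\ref{que} is positive only in Hilbert space}\label{sec:results}

\noindent
Let $\D$ be the set of dyadic subintervals of $[0,1)$, and let $\D_n$ consist of those of length $2^{-n}$. We call $n$ their \emph{generation}. Write $h_I$ for the Haar function on $I$, with values $\pm1$ there. For $1\le p<\infty$, the dyadic Hardy space $H^p$ is the completion of the span of the Haar functions in the norm
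\[
  \Big\|\sum_I a_Ih_I\Big\|_{H^p}=\Big\|\Big(\sum_I|a_I|^2\one_I\Big)^{1/2}\Big\|_{L^p}.
\]
The space $H^p(H^q)$ is defined in the same way from the functions $h_I(x)h_J(y)$ and the norm of $L^p_x(L^q_y)$. These bases are $1$-unconditional. For $1<p<\infty$, Paley's inequality identifies $H^p$ with the mean-zero functions in $L^p$, and the dual of $H^p$ with $H^{p'}$, up to equivalence of norms; see~\cite{mueller-book}.

We put $H^p_N=\operatorname{span}\{h_I:I\in\D_0\cup\dots\cup\D_{N-1}\}$. The matrix of an operator $M$ is given by $Mh_J=\sum_IM_{IJ}h_I$. Everything in this paper rests on the next theorem.

\begin{thm}\label{thm:finite}
Let $1\le p<2$ and $0<\theta\le1$. There are $N\in\mathbb N$ and an operator $M$ on $H^p_N$ with the following properties.
\begin{enumerate}[(i)]
\item $M$ has zero diagonal and non-negative entries, $M_{IJ}=0$ unless $|I|=|J|$, and all row and column sums are at most $\theta$.
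\item $\|M\|\le8$.
\item $\|P_\C MP_\C\|\ge\frac12$ for every $\C\subset\D_0\cup\dots\cup\D_{N-1}$ with $\sum_{I\in\C}|I|\ge\theta N$.
\end{enumerate}
\end{thm}

The \emph{Carleson density} $N^{-1}\sum_{I\in\C}|I|$ gives each generation the same weight. Cardinality would be the wrong measure of size here, because half of the Haar functions lie in the last generation, which spans only a copy of $\ell^p_{2^{N-1}}$.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$, $p\ne2$. There are an operator $M$ on $H^p$ with zero diagonal and a constant $c>0$ such that every finite partition of $\D$ has a part $\C$ with
\[
  \|P_\C MP_\C\|\ge c.
\]
Hence, for $1\le p,q<\infty$, the Haar system has the paving property in $H^p$ if and only if $p=2$, and the bi-parameter Haar system has it in $H^p(H^q)$ if and only if $p=q=2$.
\end{thm}

\begin{proof}
Suppose first that $p<2$. For $m\ge1$, take the operator of Theorem~\ref{thm:finite} with $\theta=1/m$, and transplant it to $[2^{-m},2^{-m+1})$ by the affine change of variable. Call the result $M_m$, and let it vanish on all other Haar functions. The supporting intervals are disjoint, so $M=\sum_mM_m$ has norm at most $8$.

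Consider a partition of $\D$ into $r$ parts. For each $m\ge r$, one part has Carleson density at least $1/m$ in the $m$th block. Therefore some part $\C$ satisfies
\begin{equation}\label{eq:blocks}
  \|P_\C M_mP_\C\|\ge c\qquad\text{for infinitely many }m,
\end{equation}
with $c=\frac12$. For $p>2$, we take the adjoint of the operator just constructed on $H^{p'}$. Its matrix is the transposed one, and~\eqref{eq:blocks} holds with a constant $c$ depending on $p$. The first assertion follows in both cases.

The paving property passes to subsets of a basis. In $H^p(H^q)$, the functions $h_I(x)h_{[0,1)}(y)$ and $h_{[0,1)}(x)h_J(y)$ are isometrically equivalent to the Haar systems of $H^p$ and $H^q$, respectively. This proves the negative assertions. For $p=q=2$ the bases are orthogonal, and the positive assertions are the theorem of~\cite{mss}.
\end{proof}

The same conclusion holds for any unconditional basis which contains a subsequence equivalent, after normalization, to the Haar system of $H^p$, $p\ne2$. This includes the Haar basis of $L^p[0,1]$ for $1<p<\infty$, $p\neq2$.

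Our first corollary should be compared with the constant $1+\eta$ in~\cite{llm}.

\begin{cor}\label{cor:large}
Let $1\le p<\infty$, $p\ne2$, and let $C>0$. There is an operator $T$ on $H^p$ with unit diagonal such that every finite partition of $\D$ has a part $\C$ for which
\[
  \|f\|_{H^p}>C\,\|P_\C Tf\|_{H^p}\qquad\text{for some }f\in P_\C(H^p).
\]
\end{cor}

\begin{proof}
Put $T=I_{H^p}-\lambda M$, where $\lambda>C/c$. Choose $\C$ and $m>\lambda$ as in~\eqref{eq:blocks}, and let $Y$ be the span of the Haar functions from $\C$ in the $m$th block. On $Y$, the operator $P_\C T$ equals $I_Y-\lambda M'$, where $M'=P_\C M_mP_\C$. The row sums of $\lambda M'$ are less than $1$, so its Neumann series converges, and the matrix of $(I_Y-\lambda M')^{-1}$ dominates $\lambda M'\ge0$ entrywise. By $1$-unconditionality, this inverse has norm at least $\lambda c>C$.
\end{proof}

The diagonal operators on $H^p$, that is, the Haar multipliers, form an isometric copy of $\ell^\infty(\D)$. Part~(ii) below is a negative answer to the original question of Kadison and Singer in this setting.

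\begin{cor}\label{cor:states}
Let $1\le p<\infty$, $p\ne2$, and let $M$ and $c$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item Every convex combination of operators $DMD$, with $D$ a Haar multiplier with entries $\pm1$, has norm at least $c$.
\item For complex scalars, some character of the algebra of Haar multipliers has two distinct norm-one linear extensions to the algebra of all operators on $H^p$.
\end{enumerate}
\end{cor}

\begin{proof}
(i). Partition $\D$ so that each of the finitely many multipliers involved is constant on each part. On every part, the convex combination has the same compression as $M$.

(ii). No finite number of sets $\C$ with $\|P_\C MP_\C\|<c$ covers $\D$. Hence there is an ultrafilter $\mathscr U$ on $\D$ with $\|P_\C MP_\C\|\ge c$ for all $\C\in\mathscr U$. The functional $\varphi_0(T)=\lim_{\mathscr U}T_{II}$ has norm one, restricts to a character on the multipliers, and vanishes at $M$.

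The Bohnenblust--Karlin theorem~\cite[\S4]{bd} says that, for an element $A$ of a complex unital Banach algebra, there is a functional $\psi$ with $\|\psi\|=\psi(1)=1$ and $|\psi(A)|\ge\|A\|/e$. For $\C\in\mathscr U$, apply this to $P_\C MP_\C$ acting on $P_\C(H^p)$, obtaining $\psi_\C$. Let $\varphi$ be a weak* cluster point of the functionals $T\mapsto\psi_\C(P_\C TP_\C)$ as $\C$ decreases through $\mathscr U$. Then $\|\varphi\|\le1$ and $|\varphi(M)|\ge c/e$. For a multiplier $D$ we have $\|P_\C(D-\varphi_0(D)I_{H^p})P_\C\|\to0$, so $\varphi(D)=\varphi_0(D)$.
\end{proof}

\begin{rem}
In Corollary~\ref{cor:large}, the norm of $T$ grows with $C$. We do not decide whether there is an operator with large diagonal on $H^p$ such that every finite partition has a part on which the compression is not invertible at all.
\end{rem}

The idea behind Theorem~\ref{thm:finite} is as follows. Take $L$ functions of modulus one on an interval $Q$, built from different generations. Their sum has norm $L^{1/2}|Q|^{1/p}$. If we move them to $L$ disjoint translates of $Q$, the norm becomes $L^{1/p}|Q|^{1/p}$. For $p<2$, an operator with very small entries can therefore have norm one. A single such operator is easy to pave, by separating $Q$ from its translates. We superimpose a large number of them on nested ranges of generations, and twist each one so that no dense collection can make most of these separations at once.

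\section{Windows and twisted shifts}\label{sec:construction}

\subsection{Notation and parameters}

From now on, $1\le p<2$ and $0<\theta\le1$ are fixed. We identify $x\in[0,1)$ with its sequence of binary digits $x_1,x_2,\dots$, ignoring null sets. The $\sigma$-algebra $\F_n$ generated by $\D_n$ is the one generated by $x_1,\dots,x_n$. For $a=\sum_Ia_Ih_I$ we write $a_n=\sum_{I\in\D_n}a_I\one_I$, so that
\[
  \|a\|_{H^p}=\Big\|\Big(\sum_n|a_n|^2\Big)^{1/2}\Big\|_p.
\]

Set
\begin{equation}\label{eq:parameters}
  s=\frac p{2-p}\ge1,\qquad k=\lceil10^8\theta^{-6}\rceil,\qquad g=\lceil2k^s\rceil,\qquad K=kg.
\end{equation}
The numbers $1,\dots,K$ are called \emph{levels}. We divide them into $k$ \emph{groups}, each consisting of $g$ consecutive levels. A \emph{selection} is a set of levels which contains exactly one element of each group.

Choose powers of two $L_K,L_{K-1},\dots,L_1$, in this order, such that
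\begin{equation}\label{eq:growth}
  L_j\ge2K^{2s+2}\Lambda_j,\qquad\text{where }\Lambda_j=L_{j+1}\cdots L_K\text{ and }\Lambda_K=1.
\end{equation}
Finally, define $\delta_j>0$ by
\begin{equation}\label{eq:delta}
  \delta_j^{2s}=\frac1{KL_j}.
\end{equation}
In particular, $\delta_j\le1/K$.

\subsection{Twisted shifts}

Give $G=\mathbb Z_{L_1}\times\dots\times\mathbb Z_{L_K}$ the uniform probability measure. For $0\le j\le K$, let $E_j$ be the operator which averages a function of $d\in G$ over $d_{j+1},\dots,d_K$. The maps in the next lemma are a variant of the randomly twisted hypercubes of~\cite{twisted}.

\begin{lem}\label{lem:twist}
For each $i\in G$ there are bijections $\pi_1,\dots,\pi_K$ of $G$ of the form
\begin{equation}\label{eq:twist}
  \pi_j(d)=\big(d_1,\dots,d_{j-1},\,d_j+i_j,\,\rho_{d_1,\dots,d_j}(d_{j+1},\dots,d_K)\big),
\end{equation}
where each $\rho_{d_1,\dots,d_j}$ is a permutation of $\mathbb Z_{L_{j+1}}\times\dots\times\mathbb Z_{L_K}$, such that
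\begin{equation}\label{eq:mixing}
  \sum_{j=1}^K\big\|E_j\big(f\cdot(f\circ\pi_j)\big)-(E_jf)^2\big\|_2^2\le9
  \qquad\text{for all }f\colon G\to\{0,1\}.
\end{equation}
\end{lem}

\begin{proof}
Choose the permutations independently and uniformly at random. There are $\sum_jL_1\cdots L_j\le2|G|$ of them. Let $\tau_j$ be the map which adds $i_j$ to the $j$th coordinate. Fix $f$, and put
\[
  \Delta_j=E_j\big(f\cdot(f\circ\pi_j)\big)-E_jf\cdot\big((E_jf)\circ\tau_j\big).
\]
The random variable $\Lambda_j\Delta_j(d_1,\dots,d_j)$ depends only on $\rho_{d_1,\dots,d_j}$. It is a centred hypergeometric variable with sample size at most $\Lambda_j$. Hoeffding's inequality for sampling without replacement~\cite{hoeffding} gives
\[
  \PP\big(|\Delta_j(d_1,\dots,d_j)|>t\big)\le2e^{-2\Lambda_jt^2},\qquad t>0.
\]
Consequently $\E\exp\big(\Lambda_j\Delta_j(d_1,\dots,d_j)^2\big)\le1+\int_1^\infty2z^{-2}\,dz=3$. By independence,
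\[
  \E\exp\Big(|G|\sum_j\|\Delta_j\|_2^2\Big)\le9^{|G|}.
\]
There are $2^{|G|}$ functions $f$, and $18<e^3$. Markov's inequality therefore provides one choice of the permutations for which $\sum_j\|\Delta_j\|_2^2\le3$ for every $f$.

Since $E_{j-1}f$ is invariant under $\tau_j$, we also have
\[
  \sum_j\|(E_jf)\circ\tau_j-E_jf\|_2^2\le4\sum_j\|E_jf-E_{j-1}f\|_2^2=4\operatorname{Var}(f)\le1.
\]
Now~\eqref{eq:mixing} follows from the triangle inequality, because $\sqrt3+1<3$.
\end{proof}

We fix such a family of bijections for every $i\in G$.

\subsection{Windows}

We now organize the generations into nested blocks of consecutive integers. The definition is by downward recursion on the level.
\begin{itemize}
\item A \emph{window of level $K+1$} consists of $g^k$ consecutive generations, labelled bijectively by the selections.
\item For $1\le j\le K$, a \emph{window of level $j$} consists of a \emph{header} of $\log_2L_j$ generations, followed by $L_j$ \emph{phases} with indices $0,1,\dots,L_j-1$, in this order. Each phase consists of $k$ consecutive windows of level $j+1$.
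\end{itemize}
Let $N$ be the length of a window of level $1$, and give $\{0,\dots,N-1\}$ the structure of such a window. The first generation of a window or phase $W$ is denoted by $b(W)$.

A generation is \emph{active} if it lies in no header. If there are $\omega_j$ windows of level $j$, then $\omega_{j+1}=kL_j\omega_j$. So the total length of the headers is at most
\begin{equation}\label{eq:headers}
  \sum_{j=1}^K\omega_jL_j\le\frac{2\omega_{K+1}}k\le\frac Nk.
\end{equation}
An active generation $n$ lies in a unique chain
\[
  W_1(n)\supset V_1(n)\supset W_2(n)\supset\dots\supset V_K(n)\supset W_{K+1}(n),
\]
where $W_j(n)$ is a window of level $j$ and $V_j(n)$ is a phase of $W_j(n)$. Let $i_j(n)$ be the index of $V_j(n)$, and let $A(n)$ be the selection which labels $n$.

For a window $W$ of level $j\le K$, the \emph{address} $d_W(x)\in\mathbb Z_{L_j}$ of a point $x$ is the number with binary digits $x_{b(W)+1},\dots,x_{b(W)+\log_2L_j}$. Different windows use disjoint sets of digits. For a phase $V$ of $W$, let $\tau_V$ be the map which adds the index of $V$ to $d_W(x)$ and leaves all other digits alone. It preserves measure, maps each interval of $\D_{b(W)}$ onto itself, and permutes $\D_{b(V)}$.

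\subsection{The operator}

Let $n$ be active. Take the bijections of Lemma~\ref{lem:twist} for $i=(i_1(n),\dots,i_K(n))$. Define $\pi_{n,j}\colon[0,1)\to[0,1)$ by applying $\pi_j$ to the vector of addresses $(d_{W_1(n)}(x),\dots,d_{W_K(n)}(x))$ and leaving all other digits alone. This map preserves measure and permutes $\D_n$. By~\eqref{eq:twist},
\begin{equation}\label{eq:agree}
  \pi_{n,j}x\text{ and }\tau_{V_j(n)}x\text{ have the same first }b(V_j(n))\text{ digits.}
\end{equation}

We define $M$ on $H^p_N$ by
\begin{equation}\label{eq:M}
  (Ma)_n=\sum_{\substack{j\in A(n)\\ i_j(n)\ne0}}\delta_j\,(a_n\circ\pi_{n,j})\qquad\text{for active }n,
\end{equation}
and by $(Ma)_n=0$ for the remaining $n$. If $i_j(n)\ne0$, then $\pi_{n,j}$ fixes no interval of $\D_n$, so the diagonal of $M$ is zero. The row and column sums are at most $k/K=1/g\le\theta$. Thus Theorem~\ref{thm:finite}(i) holds.

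\section{The norm of $M$}\label{sec:upper}

\noindent
The issue in this section is to obtain a bound which does not depend on the number of terms in~\eqref{eq:M}. We start from the classical device of using a power of the running square function as a weight; see~\cite{garsia}.

\begin{pro}\label{pro:upper}
The operator $M$ has norm at most $8$ on $H^p_N$.
\end{pro}

\begin{proof}
Let $a\in H^p_N$ with $\|a\|_{H^p}=1$.

\step{Preparation}
Put $S_n=(\sum_{m\le n}|a_m|^2)^{1/2}$. Let $u_n$ be $S_n^{2-p}$ rounded up to an integer power of two, with $u_n=0$ where $S_n=0$. Set $u_{-1}=S_{-1}=0$ and $u=u_{N-1}$. We read $0/0$ as $0$. Since $|a_n|^2S_n^{p-2}\le\frac2p(S_n^p-S_{n-1}^p)$ and $(2-p)s=p$, we have
\begin{equation}\label{eq:weights}
  \sum_n\int\frac{|a_n|^2}{u_n}\le2\qquad\text{and}\qquad\|u\|_s\le2.
\end{equation}

Let $\Q$ be the collection of all intervals $Q\in\D_t$, $0\le t<N$, on which $u_t>u_{t-1}$. For such an interval, write $t(Q)=t$, and let $u(Q)$ be the value of $u_t$ on $Q$. The intervals of $\Q$ through a given point carry distinct powers of two, so
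\begin{equation}\label{eq:packing}
  \sum_{Q\in\Q}u(Q)^s|Q|\le2\|u\|_s^s.
\end{equation}
If $u_n(y)>0$, let $Q_n(y)$ be the smallest $Q\in\Q$ with $y\in Q$ and $t(Q)\le n$. Then $u_n(y)=u(Q_n(y))$.

Let $n$ be active and $j\in A(n)$. We sort the points $y$ with $u_n(y)>0$ into three classes, according to the value of $t=t(Q_n(y))$:
\[
\begin{array}{ll}
  \nu=1\text{ (early):}& t<b(W_j(n)),\\[2pt]
  \nu=2\text{ (critical):}& b(W_j(n))\le t<b(V_j(n)),\\[2pt]
  \nu=3\text{ (late):}& b(V_j(n))\le t\le n.
\end{array}
\]
Let $\chi_{\nu,n,j}$ be the indicator of class $\nu$. For fixed $n$, the critical ranges of different levels are disjoint. Hence
\[
  \sum_{j\in A(n)}\chi_{\nu,n,j}\le\mu_\nu,\qquad\text{where }\mu_2=1\text{ and }\mu_1=\mu_3=K.
\]
Define
\[
  w_{\nu,n}=\sum_{j\in A(n)}\delta_j\,(\chi_{\nu,n,j}|a_n|)\circ\pi_{n,j},\qquad
  v_\nu=\max_{n\text{ active}}\sum_{j\in A(n)}\delta_j^2\,(\chi_{\nu,n,j}u_n)\circ\pi_{n,j}.
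\]
Then $|(Ma)_n|\le w_{1,n}+w_{2,n}+w_{3,n}$, and the Cauchy--Schwarz inequality gives
\[
  \sum_nw_{\nu,n}^2\le v_\nu\sum_n\sum_{j\in A(n)}\Big(\chi_{\nu,n,j}\frac{|a_n|^2}{u_n}\Big)\circ\pi_{n,j}.
\]
By~\eqref{eq:weights}, the double sum has integral at most $2\mu_\nu$. H\"older's inequality with $2/p=1/s+1$ now yields
\begin{equation}\label{eq:three}
  \|Ma\|_{H^p}\le\sum_{\nu=1}^3\big(2\mu_\nu\|v_\nu\|_s\big)^{1/2}.
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
  K\|v_1\|_s\le\|u\|_s,\qquad\|v_2\|_s\le4\|u\|_s,\qquad K\|v_3\|_s\le\|u\|_s.
\end{equation}
Together with~\eqref{eq:weights} and~\eqref{eq:three}, this gives $\|Ma\|_{H^p}\le2+4+2=8$.

\step{The early terms}
The map $\pi_{n,j}$ does not change the first $b(W_j(n))$ digits. So if $y=\pi_{n,j}x$ is early, then $x\in Q_n(y)$, and $u_n(y)\le u(x)$. Thus $v_1\le u\sum_j\delta_j^2\le u/K$.

\step{The late terms}
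Fix a level $j$ and an interval $Q\in\Q$, and put $t=t(Q)$. Suppose that, for some $n$, the point $y=\pi_{n,j}x$ is late and $Q_n(y)=Q$. Then $t\in V_j(n)$. Hence $W_j(n)$ and $i_j(n)$ are determined by $Q$ and $j$, and so is the address of $x$ in $W_j(n)$.

Any other difference between the first $t$ digits of $x$ and of $y$ occurs in the address of a window $W_l(n)$ with $l>j$ and $b(W_l(n))<t\le n$. Such a window contains $t$, and at most one window of each level does so. Therefore all these points $x$ lie in at most $\Lambda_j$ intervals of generation $t$. By~\eqref{eq:packing},
\[
  \Big\|\max_{n:\,j\in A(n)}(\chi_{3,n,j}u_n)\circ\pi_{n,j}\Big\|_s^s\le\Lambda_j\sum_{Q\in\Q}u(Q)^s|Q|\le2\Lambda_j\|u\|_s^s.
\]
By~\eqref{eq:growth} and~\eqref{eq:delta}, $\delta_j^2(2\Lambda_j)^{1/s}\le K^{-2}$. Summing over $j$ gives $\|v_3\|_s\le\|u\|_s/K$.

\step{The critical terms}
For each $x$, let $n(x)$ be the first active generation at which the maximum defining $v_2(x)$ is attained. Let $X_j(Q)$ be the set of all $x$ for which $j\in A(n(x))$, the point $y=\pi_{n(x),j}x$ is critical for $n(x)$ and $j$, and $Q_{n(x)}(y)=Q$. Then
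\[
  v_2=\sum_{j,Q}\delta_j^2u(Q)\one_{X_j(Q)}.
\]
For fixed $j$, the sets $X_j(Q)$, $Q\in\Q$, are pairwise disjoint. Each point belongs to at most $k$ of the sets $X_j(Q)$, and their levels lie in distinct groups.

If $x\in X_j(Q)$, then the definitions and~\eqref{eq:agree} show that
\begin{equation}\label{eq:location}
  t(Q)\in W_j(n(x)),\qquad t(Q)<b(V),\qquad x\in\tau_V^{-1}(Q),\qquad\text{where }V=V_j(n(x)).
\end{equation}
Thus, if $X_j(Q)$ is non-empty and $W$ is the window of level $j$ which contains $t(Q)$, then
\begin{equation}\label{eq:size}
  |X_j(Q)|\le L_j|Q|,\quad\text{and }X_j(Q)\text{ and }Q\text{ lie in the same interval of }\D_{b(W)}.
\end{equation}

Call the pair $(Q,j)$ \emph{heavy} if $|X_j(Q)|\ge L_j|Q|/g$. Call it \emph{crowded} if $(Q,j')$ is heavy for some $j'<j$ in the same group as $j$. Let $j_*(x)$ be the largest $j$ such that $x\in X_j(Q)$ for some crowded pair $(Q,j)$, and put $j_*(x)=0$ if there is no such $j$. We claim that
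\begin{equation}\label{eq:thin}
  \big|\{x\in X_{l}(Q_0):j_*(x)>l\}\big|\le\frac{L_l|Q_0|}g\qquad\text{for all levels }l\text{ and all }Q_0\in\Q.
\end{equation}

To prove the claim, fix a phase $V$ of a window of level $l$, and an interval $Z\in\D_{b(V)}$. Let $B$ be the set of all $x\in Z$ such that $n(x)\in V$ and $j_*(x)$ belongs to a later group than $l$.

For $x\in B$, put $j=j_*(x)$. There are $Q\in\Q$ and $j'$ with $l<j'<j$ such that $x\in X_j(Q)$ and $(Q,j')$ is heavy. By~\eqref{eq:location},
\[
  t(Q)\in W_j(n(x))\subset W_{j'}(n(x))\subset V.
\]
It follows from~\eqref{eq:size} that $Q$, $X_j(Q)$ and $X_{j'}(Q)$ lie in a single interval of $\D_{b(V)}$. This interval contains $x$, so it is $Z$.

For fixed $j'$, the sets $X_{j'}(Q)$ are disjoint. By heaviness, the lengths of all the intervals $Q$ which arise with this $j'$ add up to at most $g|Z|/L_{j'}$. Using~\eqref{eq:size} again, and the inequality $L_{j'}\ge K^4L_j$, we obtain
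\[
  |B|\le\sum_{j'<j}\frac{gL_j}{L_{j'}}\,|Z|\le\frac{g}{K^2}|Z|\le\frac{|Z|}g.
\]

Now let $x$ belong to the set in~\eqref{eq:thin}. Both $l$ and $j_*(x)$ lie in $A(n(x))$, so $j_*(x)$ is in a later group than $l$. By~\eqref{eq:location}, the phase $V=V_l(n(x))$ is one of at most $L_l$ phases determined by $Q_0$, and $x\in\tau_V^{-1}(Q_0)$. The set $\tau_V^{-1}(Q_0)$ has measure $|Q_0|$ and is a union of intervals $Z\in\D_{b(V)}$. Summing the estimate for $|B|$ over these $Z$ and $V$ proves~\eqref{eq:thin}.

Put $X_j'(Q)=\{x\in X_j(Q):j_*(x)\ne j\}$. If $(Q,j)$ is not heavy, then $|X_j'(Q)|\le L_j|Q|/g$. If $(Q,j)$ is crowded, then $j_*>j$ on $X_j'(Q)$, and the same bound holds by~\eqref{eq:thin}. For a given $Q$, this covers all levels except the first heavy level of each group. Hence, by~\eqref{eq:delta} and~\eqref{eq:size},
\begin{equation}\label{eq:secondary}
  \sum_j\delta_j^{2s}|X_j'(Q)|\le\Big(\frac1g+\frac kK\Big)|Q|=\frac{2|Q|}g
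  \qquad\text{and}\qquad
  \sum_j\delta_j^{2s}|X_j(Q)|\le|Q|.
\end{equation}

Write $v_2=v'+v''$, where $v'=\sum_{j,Q}\delta_j^2u(Q)\one_{X_j'(Q)}$. At each point, $v'$ has at most $k$ non-zero terms and $v''$ has at most one. By~\eqref{eq:secondary}, \eqref{eq:packing} and the choice of $g$,
\[
  \|v'\|_s^s\le\frac{2k^{s-1}}g\sum_Qu(Q)^s|Q|\le2\|u\|_s^s,
  \qquad
  \|v''\|_s^s\le\sum_Qu(Q)^s|Q|\le2\|u\|_s^s.
\]
So $\|v_2\|_s\le4\|u\|_s$, and~\eqref{eq:goal} is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:lower}

\noindent
Parts (i) and (ii) have been established. It remains to bound the compressions of $M$ from below.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(iii)]
Let $\C\subset\D_0\cup\dots\cup\D_{N-1}$ satisfy $\sum_{I\in\C}|I|\ge\theta N$. Let $f_n$ be the indicator of the union of the intervals in $\C\cap\D_n$.

\step{Overview}
For a phase $V$ of a window of level $j$, define
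\[
  Y_V=\big\{x:f_n(x)=f_n(\pi_{n,j}x)=1\text{ for some active }n\in V\text{ with }j\in A(n)\big\}.
\]
This is the set of points at which the $j$th term of $M$ survives the compression at least once during $V$. We first show that $Y_V$ nearly fills the regions in which $\C$ is dense. We then find one interval $Q$ whose translates $\tau_V^{-1}(Q)$ are nearly filled, for many phases of many levels at once. A function supported on $Q$ will witness the lower bound.

\step{Preparation}
Choose $n$ uniformly among the active generations and, independently, $x$ uniformly in $[0,1)$. We write $\PP$ and $\E$ for the resulting probability and expectation, and regard $f(n,x)=f_n(x)$ as a random variable. By~\eqref{eq:headers},
\[
  \E f\ge\theta-\frac1k\ge\frac\theta2.
\]
The indices $i_1(n),\dots,i_K(n)$ are independent and uniformly distributed. The selection $A(n)$ is uniformly distributed and independent of $(W_{K+1}(n),x)$.

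For $1\le j\le K+1$, let $\G_j$ be the $\sigma$-algebra whose atoms are the sets
\[
  \{(n,x):n\in W,\ x\in Z\},\qquad W\text{ a window of level }j,\quad Z\in\D_{b(W)}.
\]
These $\sigma$-algebras increase with $j$, so $m_j=\E(f\mid\G_j)$ is a martingale with values in $[0,1]$. For $j\le K$, put
\[
  z_j(n,x)=1-\one_{Y_{V_j(n)}}(x)\qquad\text{and}\qquad\bar z_j=\E(z_j\mid\G_{j+1}).
\]
Finally, let $\E_j$ denote expectation conditional on the event $j\in A(n)$. This event has probability $1/g$ and is independent of $\G_{K+1}$.

\step{The sets $Y_V$ are large}
We claim that
\begin{equation}\label{eq:cover}
  \frac1K\sum_{j=1}^K\E\big(z_jm_j^2\big)\le\frac8{\sqrt k}.
\end{equation}

First, fix a phase $V$ of a window of level $j$, and put $z=1-\one_{Y_V}$. Let $b_0<b_1<\dots<b_k$ be such that the windows of level $j+1$ in $V$ are $[b_{l-1},b_l)$, $1\le l\le k$. Let $z^{(l)}$ be the conditional expectation of $z$ with respect to $\F_{b_l}$. For active $n\in[b_{l-1},b_l)$ we have $\bar z_j(n,\cdot)=z^{(l-1)}$.

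If also $j\in A(n)$, then $F=f_n\cdot(f_n\circ\pi_{n,j})$ is $\F_{b_l}$-measurable, and $zF=0$ by the definition of $Y_V$. Therefore
\[
  \int z^{(l-1)}F=\int\big(z^{(l-1)}-z^{(l)}\big)F\le\big\|z^{(l)}-z^{(l-1)}\big\|_2.
\]
These martingale differences are orthogonal, so their norms have mean at most $k^{-1/2}$ over $l$. Averaging over the phases, we get
\begin{equation}\label{eq:first}
  \E_j\big(\bar z_j\cdot f_n\cdot(f_n\circ\pi_{n,j})\big)\le k^{-1/2}.
\end{equation}

Secondly, for fixed $n$, let $E_{n,j}$ be the operator which averages over the addresses in $W_{j+1}(n),\dots,W_K(n)$. The function $\bar z_j(n,\cdot)$ does not depend on these addresses. Hence we may replace $f_n\cdot(f_n\circ\pi_{n,j})$ in~\eqref{eq:first} by its image under $E_{n,j}$. Put
\[
  \varepsilon_{n,j}=\big\|E_{n,j}\big(f_n\cdot(f_n\circ\pi_{n,j})\big)-(E_{n,j}f_n)^2\big\|_2.
\]
Apply Lemma~\ref{lem:twist} with all digits outside the addresses of $W_1(n),\dots,W_K(n)$ held fixed, and then integrate over those digits. This gives $\sum_j\varepsilon_{n,j}^2\le9$. Consequently,
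\[
  \frac1K\sum_j\E_j\varepsilon_{n,j}=\frac1k\,\E\sum_{j\in A(n)}\varepsilon_{n,j}\le\frac3{\sqrt k},
\]
and~\eqref{eq:first} implies that
\[
  \frac1K\sum_j\E_j\big(\bar z_j\,(E_{n,j}f_n)^2\big)\le\frac4{\sqrt k}.
\]
Let $\widetilde m_j=\E_j(f\mid\G_{j+1})$. The functions $E_{n,j}f_n$ and $f_n$ have the same integral over each interval of $\D_{b(W_{j+1}(n))}$. So Jensen's inequality, conditional on $\G_{j+1}$, yields
\begin{equation}\label{eq:second}
  \frac1K\sum_j\E\big(\bar z_j\widetilde m_j^2\big)\le\frac4{\sqrt k}.
\end{equation}

Thirdly, we compare $\widetilde m_j$ with $m_j$. Let $\bar f(n,x)$ be the mean of $f_{n'}(x)$ over all $n'\in W_{K+1}(n)$. Let $\bar f_j(n,x)$ be the mean over those $n'\in W_{K+1}(n)$ with $j\in A(n')$. Then
\[
  \widetilde m_j-m_{j+1}=\E(\bar f_j-\bar f\mid\G_{j+1}).
\]
Once the window $W_{K+1}(n)$ and the point $x$ are fixed, $f$ is a $\{0,1\}$-valued function of $k$ independent choices, one from each group. Its centred conditional expectations on the individual choices are orthogonal. Hence $\frac1g\sum_j(\bar f_j-\bar f)^2\le1$ pointwise, and
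\[
  \frac1K\sum_j\E(\widetilde m_j-m_{j+1})^2\le\frac1k.
\]
Since $(m_j)$ is a martingale, we also have $\frac1K\sum_j\E(m_{j+1}-m_j)^2\le\frac1K\le\frac1k$. It follows that
\[
  \frac1K\sum_j\E\big|\widetilde m_j^2-m_j^2\big|\le\frac2K\sum_j\E|\widetilde m_j-m_j|\le\frac4{\sqrt k}.
\]
Combining this with~\eqref{eq:second} and the identity $\E(\bar z_jm_j^2)=\E(z_jm_j^2)$ proves~\eqref{eq:cover}.

\step{Selecting the interval $Q$}
Given $(n,x)$, let $Q\in\D_n$ be the interval which contains $x$, and define
\[
  \zeta_j(n,x)=\frac1{L_j}\sum_{V}\frac{|\tau_V^{-1}(Q)\setminus Y_V|}{|Q|},
  \qquad\zeta=\frac1K\sum_j\zeta_j.
\]
Here $V$ runs through the phases of $W_j(n)$. Each of these maps $\tau_V$ preserves measure and maps every interval of $\D_{b(W_j(n))}$ onto itself. Thus $\E(\zeta_j\mid\G_j)=\E(z_j\mid\G_j)$, and~\eqref{eq:cover} remains true with $\zeta_j$ in place of $z_j$.

Let $\Omega$ be the event that $m_j\ge\theta/4$ for all $j\le K$. Stopping the martingale at the first $j$ with $m_j<\theta/4$, we see that $\E(f\one_{\Omega^c})\le\theta/4$. Hence $\PP(\Omega)\ge\theta/4$. On the other hand, Markov's inequality and~\eqref{eq:parameters} give
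\[
  \PP\big(\Omega\cap\{\zeta>\tfrac1{12}\}\big)\le12\cdot\frac{16}{\theta^2}\cdot\frac8{\sqrt k}\le\frac\theta6.
\]

We also need many phases to lie ahead of $n$. Put
\[
  \beta(n)=\frac1K\sum_j\frac{L_j-1-i_j(n)}{L_j}.
\]
This is an average of independent random variables. Its mean is at least $0.49$ and its variance is at most $1/(12K)$. By Chebyshev's inequality, $\PP(\beta<\frac13)\le4/K<\theta/12$.

We can therefore fix a pair $(n_0,x_0)$ with $\zeta(n_0,x_0)\le\frac1{12}$ and $\beta(n_0)\ge\frac13$. Let $Q\in\D_{n_0}$ contain $x_0$. Let $\mathscr V_j$ be the set of phases of $W_j(n_0)$ which come after $V_j(n_0)$. By~\eqref{eq:delta},
\begin{equation}\label{eq:mass}
  \kappa:=\sum_j\delta_j^{2s}\sum_{V\in\mathscr V_j}\frac{|\tau_V^{-1}(Q)\cap Y_V|}{|Q|}\ge\beta(n_0)-\zeta(n_0,x_0)\ge\frac14.
\end{equation}

\step{Putting it together}
The phases in $\bigcup_j\mathscr V_j$ are pairwise disjoint, have non-zero indices, and begin after $n_0$. The sets $\tau_V^{-1}(Q)$ which belong to them are distinct intervals of $\D_{n_0}$. Indeed, each is obtained from $Q$ by a non-zero change of exactly one address.

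For $V\in\mathscr V_j$, consider all intervals $I\subset\tau_V^{-1}(Q)$ whose generation $n$ is active and satisfies
\[
  n\in V,\qquad j\in A(n),\qquad I\in\C,\qquad I':=\pi_{n,j}(I)\in\C.
\]
Let $\mathscr I_V$ be the collection of the maximal such intervals. It partitions $\tau_V^{-1}(Q)\cap Y_V$. By~\eqref{eq:agree}, each $I'$ is contained in $Q$. The intervals $I'$ obtained in this way are all distinct, because the phases are disjoint and each $\pi_{n,j}$ permutes $\D_n$.

Define
\[
  a=\sum_j\delta_j^s\sum_{V\in\mathscr V_j}\sum_{I\in\mathscr I_V}h_{I'}.
\]
Then $P_\C a=a$, and $\|a\|_{H^2}^2=\kappa|Q|$. The square function of $a$ is supported on $Q$, so H\"older's inequality gives
\[
  \|a\|_{H^p}\le|Q|^{1/p-1/2}\|a\|_{H^2}=\kappa^{1/2}|Q|^{1/p}.
\]

All entries of $M$ and all coefficients of $a$ are non-negative. Hence, for $V\in\mathscr V_j$ and $I\in\mathscr I_V$, the coefficient of $h_I$ in $P_\C Ma$ is at least $\delta_j^{1+s}$. These intervals $I$ are pairwise disjoint, and $p(1+s)=2s$. Therefore
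\[
  \|P_\C Ma\|_{H^p}^p\ge\sum_j\delta_j^{2s}\sum_{V\in\mathscr V_j}\sum_{I\in\mathscr I_V}|I|=\kappa|Q|.
\]
By~\eqref{eq:mass}, we conclude that
\[
  \|P_\C MP_\C\|\ge\kappa^{1/p-1/2}\ge4^{1/2-1/p}\ge\frac12.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson}
J.~Anderson, \emph{Extensions, restrictions, and representations of states on $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{249} (1979), 303--329.

\bibitem{andrew}
A.~D.~Andrew, \emph{Perturbations of Schauder bases in the spaces $C(K)$ and $L^p$, $p>1$}, Studia Math. \textbf{65} (1979), 287--298.

\bibitem{bhkw}
K.~Berman, H.~Halpern, V.~Kaftal and G.~Weiss, \emph{Matrix norm inequalities and the relative Dixmier property}, Integral Equations Operator Theory \textbf{11} (1988), 28--48.

\bibitem{bd}
F.~F.~Bonsall and J.~Duncan, \emph{Numerical ranges of operators on normed spaces and of elements of normed algebras}, Cambridge University Press, 1971.

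\bibitem{bt}
J.~Bourgain and L.~Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. \textbf{57} (1987), 137--224.

\bibitem{twisted}
A.~Dudek, X.~P\'erez-Gim\'enez, P.~Pra{\l}at, H.~Qi, D.~West and X.~Zhu, \emph{Randomly twisted hypercubes}, European J. Combin. \textbf{70} (2018), 364--373.

\bibitem{gg}
J.~L.~B.~Gamlen and R.~J.~Gaudet, \emph{On subsequences of the Haar system in $L_p[0,1]$}, Israel J. Math. \textbf{15} (1973), 404--413.

\bibitem{garsia}
A.~M.~Garsia, \emph{Martingale inequalities: seminar notes on recent progress}, Benjamin, 1973.

\bibitem{hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{ks}
R.~V.~Kadison and I.~M.~Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959), 383--400.

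\bibitem{kms}
K.~Konstantos, P.~Motakis and T.~Speckhofer, \emph{Bourgain--Rosenthal--Schechtman spaces in rearrangement-invariant and Hardy spaces}, arXiv:2610.13833.

\bibitem{llm}
N.~J.~Laustsen, R.~Lechner and P.~F.~X.~M\"uller, \emph{Factorization of the identity through operators with large diagonal}, J. Funct. Anal. \textbf{275} (2018), 3169--3207.

\bibitem{lmms}
R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht, \emph{Strategically reproducible bases and the factorization property}, Israel J. Math. \textbf{238} (2020), 13--60.

\bibitem{ls}
R.~Lechner and T.~Speckhofer, \emph{Factorization in Haar system Hardy spaces}, preprint, 2023.

\bibitem{mss}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. (2) \textbf{182} (2015), 327--350.

\bibitem{mueller-book}
P.~F.~X.~M\"uller, \emph{Isomorphisms between $H^1$ spaces}, Birkh\"auser, 2005.

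\bibitem{mueller-remarks}
P.~F.~X.~M\"uller, \emph{Two remarks on primary spaces}, arXiv:0911.0074.

\bibitem{schechtman}
G.~Schechtman, \emph{Three observations regarding Schatten $p$ classes}, arXiv:1411.4427.

\end{thebibliography}

\end{document}
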